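\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\con}{\mathbin{\lrcorner}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Cl}{Cl}

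\begin{document}

\title[Geometricity of residual categories]
{On the geometricity of residual categories of Fano complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14F08; Secondary 14J45, 14M10, 14C30}

\begin{abstract}
We determine the types of smooth complex Fano complete intersections whose residual category
can be the derived category of a smooth projective variety. They are the intersections of at
most three quadrics and the cubic fourfolds. This answers a question of Kuznetsov and Perry.
The list does not change when Brauer classes are allowed.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $Y$ be a smooth projective variety of dimension $m$ over $\bbC$, and let $L$ be an ample
line bundle on it. The autoequivalence $M=(-)\otimes L$ of $D^b(Y)$ acts on cohomology as
multiplication by $\exp c_1(L)$. Hence
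\begin{equation}
\label{long}
(M-\id)^m\neq 0\qquad\text{on } H^*(Y,\bbC).
\end{equation}
It also acts on the first order deformations of $D^b(Y)$, that is, on
$$
\HH^2(Y)\cong H^2(\calo_Y)\oplus H^1(T_Y)\oplus H^0(\wedge^2T_Y).
$$
This action is unitriangular with respect to the three summands. So if $H^2(\calo_Y)=0$, then
\begin{equation}
\label{short}
(M-\id)^2=0\qquad\text{on } \HH^2(Y),
\end{equation}
however large $m$ may be. Since $\HH^2(Y)$ operates on cohomology, (\ref{long}) and
(\ref{short}) constrain each other. We use this to show that certain categories are not
derived categories of varieties.

Let $X\subset\bbP^{N-1}$ be a smooth Fano complete intersection of type $(d_1,\ldots,d_k)$,
with $k\geq1$ and all $d_a\ge2$. Its dimension is $n=N-1-k$, and its index is
$\iota=N-\sum_a d_a>0$. The \emph{residual category}, or Kuznetsov component, $\calr_X$ is
defined by the semiorthogonal decomposition
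\begin{equation}
\label{residual}
D^b(X)=\langle\calr_X,\calo_X,\ldots,\calo_X(\iota-1)\rangle .
\end{equation}
By a \emph{twisted variety} $(Y,\alpha)$ we mean a smooth connected projective variety $Y$
together with a Brauer class $\alpha$, which may be trivial. We call a category
\emph{geometric} if it is equivalent to some $D^b(Y,\alpha)$.

Four kinds of geometric residual categories are classical. An odd-dimensional quadric gives a
point \cite{Kap}. An odd-dimensional intersection of two quadrics gives a hyperelliptic curve
\cite{BO95}. A general even-dimensional intersection of three quadrics gives a twisted double
plane \cite{K08}. Special cubic fourfolds give K3 surfaces \cite{K10}.

Kuznetsov and Perry \cite{KP} computed the Serre dimensions of $\calr_X$. They deduced that
$\calr_X$ can be the derived category of a variety only if all the $d_a$ are equal to one
integer $d$, and $d$ divides $2N$. This leaves infinitely many candidates for every pair
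$(k,d)$, and they ask in \cite[\S1.3]{KP} whether there are examples beyond the known ones.
We show that no further types occur.

\begin{theorem}
\label{main}
Let $X$ be a smooth complex Fano complete intersection. If $\calr_X\cong D^b(Y,\alpha)$ for a
twisted variety $(Y,\alpha)$, then $\dim Y\le2$. Moreover, $X$ is of type $(2)$, $(2,2)$ or
$(2,2,2)$, or $X$ is a cubic fourfold.
\end{theorem}

For a hypersurface whose degree $d$ divides $N$, the category $\calr_X$ is Calabi--Yau of
dimension $N(d-2)/d$ \cite{K19}. We therefore have

\begin{corollary}
Among the Calabi--Yau categories $\calr_X$ of smooth Fano hypersurfaces of degree at least
three, only those of cubic fourfolds can be geometric.
\end{corollary}

Some cases of the theorem are known by counting dimensions. If $\calr_X\cong D^b(Y)$, then
$\HH_0(\calr_X)$ and the numerical Grothendieck group of $\calr_X$ have rank at least
$\dim Y+1$. This excludes, for instance, the cubic sevenfold, see \cite{K19,IM}. But for $n$ even,
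$\HH_0(\calr_X)$ is large, and special $X$ carry many algebraic classes. This is exactly how K3
surfaces come to appear in cubic fourfolds \cite{AT}. The main point of Theorem~\ref{main} is
that no such specialization produces a variety of dimension three or more.

The argument runs as follows. Section~\ref{prelim} collects the facts on Fourier--Mukai
functors and Hochschild theory that we need. In section~\ref{unipotence} we show, using the
Hodge--Riemann relations, that $H^2(\calo_Y)=0$ once $\dim Y\ge3$. Relation (\ref{short}) then
allows us to discard from the dimension count all classes that come from the infinitesimal
variation of Hodge structure of $X$ (Theorem~\ref{inequality}). In section~\ref{ci} we evaluate
the resulting inequality by means of the Jacobian ring. It fails for $d\geq 3$. For quadrics it
forces $b_2(Y)=1$, and in section~\ref{quadrics} we show that this is incompatible with the
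presence of a quadric of corank at least two. Section~\ref{applications} assembles the proof
and treats cyclic covers of projective space.

\section{Preliminaries}
\label{prelim}

We work over $\bbC$. Functors between triangulated categories are exact and $\bbC$-linear. For
a smooth projective variety $Z$, we grade $H^*(Z)=H^*(Z,\bbC)$ by the columns of the Hodge
diamond,
$$
\sfH^j(Z)=\bigoplus_{q-p=j}H^{p,q}(Z).
$$
For $v=\sum_i v_i$ with $v_i\in H^i(Z)$, put $v^\vee=\sum_i(\sqrt{-1})^{i}v_i$. The Mukai
pairing \cite{Cal} is
$$
\langle v,w\rangle=\int_Z v^\vee\cdot w\cdot\exp(c_1(Z)/2).
$$
For reasons of degree,
\begin{equation}
\label{isotropic}
\langle v,\bar v\rangle=0\qquad\text{for } v\in\textstyle\bigoplus_{i>\dim Z}H^i(Z).
\end{equation}
On the other hand, the Hodge--Riemann relations give
\begin{equation}
\label{HR}
\langle v,\bar v\rangle\ne0\qquad\text{for } 0\ne v\in H^{p,q}_\prim(Z),\quad p+q=\dim Z.
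\end{equation}

Let $X$ be a smooth projective variety, and let $(Y,\alpha)$ be a twisted variety of dimension
$m$. By theorems of Orlov \cite{Orl} and Canonaco--Stellari \cite{CS}, a fully faithful functor
$$
\Phi:D^b(Y,\alpha)\longrightarrow D^b(X)
$$
is of Fourier--Mukai type, with a kernel $\cale$ that is unique up to isomorphism. In particular,
$\Phi$ lifts to the standard dg enhancements and has both adjoints. The right adjoint $\Phi^!$
has kernel $\cale^\vee\otimes\omega_Y[m]$. The next lemma is standard, cf.\ \cite[\S5.2]{Huy}
and \cite{HS}.

\begin{lemma}
\label{cohFM}
There are linear maps $\phi:H^*(Y)\to H^*(X)$ and $\phi^!:H^*(X)\to H^*(Y)$ with
$\phi^!\phi=\id$ and with the following properties. The map $\phi$ preserves complex
conjugation, the grading $\sfH^j$, and the Mukai pairing. For a line bundle $L$ on $Y$, the
functor $\Phi\circ(-\otimes L)\circ\Phi^!$ acts on $H^*(X)$ as
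$\phi\circ\exp c_1(L)\circ\phi^!$.
\end{lemma}

\proof
Fix a non-zero $\alpha$-twisted vector bundle $G$ and put $\gamma=\sqrt{\ch(G\otimes G^\vee)}$.
Following \cite{Yos}, define the Chern character of a complex $F$ twisted by $\alpha$ as
$\ch(F\otimes G^\vee)/\gamma$, and that of a complex twisted by $\alpha^{-1}$ as
$\ch(F\otimes G)/\gamma$. On a product, do this in each twisted factor. These characters are
sums of rational $(p,p)$-classes. They are compatible with duals, and the product of the
characters of oppositely twisted complexes is the character of their tensor product. By
Grothendieck--Riemann--Roch and the projection formula, convolution of kernels therefore
corresponds to composition of cohomological transforms, and $\calo_\Delta$ corresponds to the
identity.

Let $\phi$ and $\phi^!$ be the transforms given by
$$
\kappa=\ch(\cale)\sqrt{\td(Y\times X)},\qquad
\kappa^!=\ch(\cale^\vee\otimes\omega_Y[m])\sqrt{\td(Y\times X)}.
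$$
The kernel of $\Phi^!\Phi$ is $\calo_\Delta$, so only the statement about the pairing is left.
From $\td^\vee=\td\cdot\exp(-c_1)$ we get
$$
\kappa^!\exp(c_1(Y)/2)=(-1)^m\kappa^\vee\exp(c_1(X)/2).
$$
Push-forward along $Y\times X\to X$ commutes with $(-)^\vee$ up to the sign $(-1)^m$. Hence
$\langle\phi v,w\rangle=\langle v,\phi^!w\rangle$. Now take $w$ in the image of $\phi$.
\qed

\medskip

We use the Hochschild homology and cohomology of dg categories. For varieties and twisted
varieties these agree with the groups defined through the diagonal, see
\cite{Toen,K09,Ram}. The Hochschild--Kostant--Rosenberg isomorphism, corrected by $\sqrt{\td}$,
identifies $\HH_{-j}(X)$ with $\sfH^j(X)$. We rely on the following facts.

\begin{enumerate}
\item[(H1)] Under this identification, the action of a Fourier--Mukai endofunctor of $D^b(X)$
on $\HH_*(X)$ is its cohomological transform \cite[Theorem 1.2]{MS}.
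\item[(H2)] For $\xi\in H^1(X,T_X)$, the contraction $\xi\con(-):\sfH^j(X)\to\sfH^{j+2}(X)$ is
the cap product with an element of $\HH^2(X)$ \cite{CRV}.
\item[(H3)] Hochschild homology is additive in semiorthogonal decompositions. For an admissible
subcategory $\calc\subset D^b(X)$, the map $\HH_*(\calc)\to\HH_*(X)$ is injective, and its image is
the image of the map induced by a projection functor onto $\calc$ \cite{K09}.
\item[(H4)] For a full dg subcategory $i:\calc\to\mathcal D$, one has
$i_*(i^*\eta\cap x)=\eta\cap i_*x$ for $\eta\in\HH^*(\mathcal D)$ and $x\in\HH_*(\calc)$.
Quasi-equivalences preserve cap products. Both statements are immediate on bar complexes.
\end{enumerate}

The use of (H1) and (H2) to compare deformations across a Fourier--Mukai functor goes back to
\cite{MS,AT}. We write $\sfH^j(\calc)\subset\sfH^j(X)$ for the image of $\HH_{-j}(\calc)$. If
$\calc$ is the image of $\Phi$, then (H1), (H3) and Lemma~\ref{cohFM} give
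\begin{equation}
\label{identify}
\phi:\sfH^j(Y)\stackrel{\cong}{\longrightarrow}\sfH^j(\calc).
\end{equation}

\section{Unipotence: The main inequality}
\label{unipotence}

In this section $X$ is any smooth projective variety of dimension $n\geq3$ such that
\begin{equation}
\label{cross}
H^{p,q}(X)=0\qquad\text{unless } p=q \text{ or } p+q=n.
\end{equation}
Primitive cohomology refers to a fixed ample class $h$. For $j\ne0$, the space $\sfH^j(X)$ is
either zero or a single Hodge component of $H^n(X)$. It is annihilated by $h$, again by
(\ref{cross}).

\begin{definition}
For an admissible subcategory $\calc\subset D^b(X)$, let $V(\calc)$ be the span of the classes
$\xi\con x$ with $\xi\in H^1(X,T_X)$ and $x\in\sfH^{-2}(\calc)$. By (H2) and (H4), it is a
subspace of $\sfH^0(\calc)$. We set
$$
t(\calc)=\dim\sfH^0(\calc)-\dim V(\calc).
$$
\end{definition}

If $n$ is odd, then $V(\calc)=0$. If $n$ is even, then
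\begin{equation}
\label{Vprim}
V(\calc)\subset H^{n/2,n/2}_\prim(X).
\end{equation}
Indeed, contraction with $\xi$ is a derivation and $\xi\con h\in H^2(\calo_X)=0$, so $hx=0$
implies $h(\xi\con x)=0$.

\begin{proposition}
\label{hodgeY}
Let $\Phi:D^b(Y,\alpha)\to D^b(X)$ be fully faithful, and let $m=\dim Y$. Then $H^{p,q}(Y)=0$
unless $p=q$ or $p+q=m$.
\end{proposition}

\proof
By Serre duality it suffices to consider $v\in H^{p,q}(Y)$ with $p\ne q$ and $p+q>m$. By
Lemma~\ref{cohFM} and (\ref{isotropic}),
$$
\langle\phi v,\overline{\phi v}\rangle=\langle v,\bar v\rangle=0 .
$$
But $\phi v$ lies in $\sfH^{q-p}(X)$, so it is a primitive class of pure type in $H^n(X)$. By
(\ref{HR}) it vanishes, and so does $v$.
\qed

\medskip

We now establish (\ref{short}) for twisted varieties.

\begin{lemma}
\label{square}
Suppose that $H^2(Y,\calo_Y)=0$, and let $L$ be a line bundle on $Y$. Then $M=(-)\otimes L$
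satisfies $(M-\id)^2=0$ on $\HH^2(D^b(Y,\alpha))$.
\end{lemma}

\proof
The Hochschild cohomology is $\Ext^*(\calo_\Delta,\calo_\Delta)$, computed in sheaves on
$Y\times Y$ twisted by $\alpha^{-1}\boxtimes\alpha$. The functor $M$ acts by tensoring with
$L^{-1}\boxtimes L$, using the canonical trivialization of this bundle along the diagonal. It
therefore acts on the local-to-global spectral sequence
$$
H^a\bigl(Y,\mathcal Ext^b(\calo_\Delta,\calo_\Delta)\bigr)\ \Longrightarrow\
\Ext^{a+b}(\calo_\Delta,\calo_\Delta).
$$
The action on the sheaves $\mathcal Ext^b$ is the identity, as one sees by trivializing $L$
locally. So $M$ acts as the identity on the graded pieces of the induced filtration of $\Ext^2$.
The piece with $(a,b)=(2,0)$ is a quotient of $H^2(Y,\calo_Y)=0$. At most two pieces remain.
\qed

\begin{theorem}
\label{inequality}
Let $X$ satisfy (\ref{cross}). Let $\calc\subset D^b(X)$ be the image of a fully faithful functor
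$\Phi:D^b(Y,\alpha)\to D^b(X)$, where $m=\dim Y\ge3$. Then
$$
t(\calc)\ \ge\ m-1+2\,b_2(Y).
$$
\end{theorem}

\proof
By Proposition~\ref{hodgeY} we have $H^2(\calo_Y)=0$. Thus the Hodge numbers $h^{p,q}$ of $Y$
satisfy $h^{1,1}=h^{m-1,m-1}=b_2(Y)$, and $h^{p,p}\ge1$ for $0\le p\le m$. If $m$ is odd, the
same proposition gives $\sfH^{-2}(Y)=0$. Then $V(\calc)=0$ by (\ref{identify}), and
$t(\calc)=\sum_ph^{p,p}\ge m-1+2b_2(Y)$.

Assume from now on that $m$ is even, so that $m\ge4$. We will show that
\begin{equation}
\label{Vbound}
\dim V(\calc)\le h^{m/2,m/2}-1.
\end{equation}
This suffices, because it gives
$t(\calc)\ge1+\sum_{p\ne m/2}h^{p,p}\ge m-1+2b_2(Y)$.

Choose an ample line bundle $L$ on $Y$ and put $\ell=c_1(L)$. Use $\Phi$ to regard
$M=(-)\otimes L$ as an autoequivalence of $\calc$, and use (\ref{identify}) to identify
$\HH_*(\calc)$ with $H^*(Y)$. By (H1) and Lemma~\ref{cohFM}, $M$ then acts on $\HH_*(\calc)$ as
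multiplication by $\exp\ell$. Let $U=\phi^{-1}V(\calc)\subset\sfH^0(Y)$. By (H2) and (H4), $U$ is
spanned by classes of the form $\eta\cap x$, with $\eta\in\HH^2(\calc)$ and $x\in\sfH^{-2}(Y)$.

By Proposition~\ref{hodgeY}, the column $\sfH^{-2}(Y)$ lies in $H^m(Y)$. Hence $\ell x=0$ and
$Mx=x$. It follows that $M^i(\eta\cap x)=(M^i\eta)\cap x$ for all $i$. Lemma~\ref{square} now
gives
$$
(\exp\ell-1)^2(\eta\cap x)=\bigl((M-\id)^2\eta\bigr)\cap x=0 .
$$
Since $\exp\ell-1$ is $\ell$ times a unit, we obtain
\begin{equation}
\label{killed}
\ell^2\cdot U=0 .
\end{equation}

By the hard Lefschetz theorem, $\ell^2$ is injective on $H^i(Y)$ for $i\le m-2$. So
(\ref{killed}) shows that $U\subset\bigoplus_{p\ge m/2}H^{p,p}(Y)$. Consider the projection
$$
\pi:U\longrightarrow H^{m/2,m/2}(Y).
$$
If $\pi(u)=0$, then $\langle\phi u,\overline{\phi u}\rangle=\langle u,\bar u\rangle=0$ by
(\ref{isotropic}). In view of (\ref{Vprim}) and (\ref{HR}), this forces $u=0$. Thus $\pi$ is
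injective. By (\ref{killed}) its image is annihilated by $\ell^2$. The image therefore does not
contain $\ell^{m/2}$, because $m/2+2\le m$. This proves (\ref{Vbound}).
\qed

\begin{remark}
The hypothesis $m\ge3$ is needed. A cubic fourfold has $t(\calr_X)=2$, while $\calr_X$ may be
the derived category of a K3 surface.
\end{remark}

\section{The residual category of a complete intersection}
\label{ci}

We return to a smooth Fano complete intersection
$X=\{G_1=\cdots=G_k=0\}\subset\bbP^{N-1}$. By the Lefschetz hyperplane theorem it satisfies
(\ref{cross}), and $h^{p,p}(X)=1$ for $0\le p\le n$ with $2p\ne n$.

Recall that the upper and lower Serre dimensions of a category with Serre functor $\sfS$ and
generator $E$ are the linear growth rates, in $j$, of the largest and the smallest $i$ with
$\Hom(E,\sfS^jE[-i])\ne0$ \cite{EL}. For $D^b(Y,\alpha)$ both equal $\dim Y$, as one sees by taking
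for $E$ a twisted vector bundle. For $\calr_X$ they are, by \cite[Theorem 1.7]{KP},
$$
n-\frac{2\iota}{\max_a d_a}\qquad\text{and}\qquad n-\frac{2\iota}{\min_a d_a}.
$$
So an equivalence $\calr_X\cong D^b(Y,\alpha)$ implies that all $d_a$ are equal to some $d$, and
that $Y$ has dimension
\begin{equation}
\label{dimY}
m=n-\frac{2\iota}{d}=k-1+\frac{N(d-2)}{d}.
\end{equation}

Assume then that all $G_a$ have degree $d$, and define $m$ by (\ref{dimY}). Introduce variables
$z_1,\ldots,z_k$ and put
$$
W=\sum_{a=1}^kz_aG_a(x),\qquad
J=\bbC[z_1,\ldots,z_k,x_1,\ldots,x_N]\Big/
\Bigl(\frac{\partial W}{\partial z_a},\frac{\partial W}{\partial x_i}\Bigr).
$$
Let $J_{q,s}$ be the part of degree $q$ in $z$ and degree $s$ in $x$. The extension of Griffiths'
residue calculus to complete intersections \cite{Ter,Kon} provides isomorphisms
\begin{equation}
\label{jacobian}
H^{n-q,q}_\prim(X)\cong J_{q,\,qd-\iota}.
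\end{equation}
Under them, contraction with the Kodaira--Spencer class of a deformation $G_a+\epsilon G'_a$
becomes multiplication by $\sum_az_aG_a'\in J_{1,d}$, up to a non-zero constant depending on $q$.

\begin{lemma}
\label{tvalue}
If $m\ge2$, then $t(\calr_X)=n+1-\iota$.
\end{lemma}

\proof
By (H3), we have $\sfH^j(\calr_X)=\sfH^j(X)$ for $j\neq0$, and
$\dim\sfH^0(\calr_X)=\dim\sfH^0(X)-\iota$. For $n$ odd, $\dim\sfH^0(X)=n+1$ and $V(\calr_X)=0$,
so we are done.

For $n=2q$ we have $\dim\sfH^0(X)=n+1+\dim H^{q,q}_\prim(X)$, and we must show that
$V(\calr_X)=H^{q,q}_\prim(X)$. By (\ref{jacobian}) it suffices that the multiplication
$$
J_{1,d}\otimes J_{q-1,\,(q-1)d-\iota}\longrightarrow J_{q,\,qd-\iota}
$$
be surjective. This holds already in the polynomial ring, because
$(q-1)d-\iota=(m-2)d/2\ge0$.
\qed

\begin{proposition}
\label{reduction}
Suppose that $\calr_X\cong D^b(Y,\alpha)$ with $m=\dim Y\ge3$. Then $X$ is an intersection of
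$k=m+1$ quadrics, $N$ is even, $b_1(Y)=0$, and $b_2(Y)=1$.
\end{proposition}

\proof
By (\ref{dimY}) we have $n>m\geq 3$. Theorem~\ref{inequality} and Lemma~\ref{tvalue} give
$$
n+1-\iota\ \ge\ n+1-\frac{2\iota}d+2\bigl(b_2(Y)-1\bigr).
$$
Since $\iota>0$ and $d\ge2$, this forces $d=2$ and $b_2(Y)=1$. Then $m=n-\iota=k-1$ by
(\ref{dimY}). Proposition~\ref{hodgeY} gives $b_1(Y)=0$.

Suppose that $N$ is odd. Then $\iota=N-2k$ is odd, and we put $q=(\iota+1)/2$. The only relations
in $J_{q,1}$ come from the $N$ derivatives $\partial W/\partial x_i$, which have bidegree $(1,1)$.
So
$$
\dim H^{n-q,q}_\prim(X)=\dim J_{q,1}\ \ge\ N\binom{q+k-1}{k-1}-N\binom{q+k-2}{k-1}\ >\ 0 .
$$
As $2q-n=1-m\neq0$, we find $\sfH^{1-m}(Y)\cong\sfH^{1-m}(X)\ne0$. But by
Proposition~\ref{hodgeY}, a non-zero column $\sfH^j(Y)$ with $j\ne0$ has $j\equiv m$ modulo $2$.
Hence $N$ is even.
\qed

\section{Intersections of quadrics}
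\label{quadrics}

Let $X\subset\bbP^{N-1}$ be a smooth Fano intersection of $k\geq2$ quadrics, with $N$ even. Let
$P\cong\bbP^{k-1}$ be the linear system spanned by the quadrics. It carries the sheaf of even
Clifford algebras $\calb$. The fibre of $\calb$ at a point $[Q]\in P$ is the even part $\Cl_0(Q)$
of the Clifford algebra $\Cl(Q)$. The natural filtration of $\calb$ has graded pieces
$\wedge^{2i}\bbC^N\otimes\calo_P(-i)$, for $0\le i\le N/2$. By a theorem of Kuznetsov
\cite[Theorem 5.5]{K08},
\begin{equation}
\label{clifford}
\calr_X\cong D^b(P,\calb),
\end{equation}
where the right-hand side is the bounded derived category of coherent right $\calb$-modules.

We need the Serre functor only on a few objects. The formula is well known, and we include the
short argument.

\begin{lemma}
\label{serre}
Let $F$ be either $\calb$ or a simple $\calb$-module supported at a point. Then
$\sfS F\cong F\otimes\calo_P(\iota/2)[k-1]$.
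\end{lemma}

\proof
Let $\tau:\calb\to\calo_P(-N/2)$ be the projection to the top graded piece. The pairing $\tau(ab)$
is perfect, because it induces the wedge pairing on the associated graded. It is also symmetric.
Indeed, all supercommutators in $\Cl(Q)$ are sums of supercommutators with vectors, and these
lower the filtration. Hence $\mathcal Hom_{\calo_P}(\calb,\calo_P)\cong\calb(N/2)$ as bimodules.
For $F$ locally of finite projective dimension over $\calb$, and any $F'\in D^b(P,\calb)$, it
follows that
$$
R\mathcal Hom_\calb(F,F')^\vee\cong R\mathcal Hom_\calb\bigl(F',F(N/2)\bigr).
$$
Serre duality on $P$ gives the formula for such $F$, since $N/2-k=\iota/2$.

It remains to see that a simple module $F$ supported at $b\in P$ has finite projective dimension.
The stalk $\calb_b$ is a finite algebra over a noetherian local ring, and it has finitely many
simple modules $F'$. It is enough that $\Ext^i(F,F')=0$ for each of them and all large $i$. This
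holds because $D^b(P,\calb)$ embeds in $D^b(X)$ and $X$ is smooth.
\qed

\medskip

The next step uses the point objects of Bondal and Orlov \cite{BO01}.

\begin{proposition}
\label{matrix}
Suppose that $D^b(P,\calb)\cong D^b(Y,\alpha)$, where $\dim Y=k-1$, $b_1(Y)=0$ and $b_2(Y)=1$. Then
for every $[Q]\in P$, the algebra $\Cl_0(Q)$ is a product of matrix algebras over commutative
algebras.
\end{proposition}

\proof
An equivalence commutes with Serre functors, and on $D^b(Y,\alpha)$ the functor $\sfS[1-k]$ is
$(-)\otimes\omega_Y$. By Lemma~\ref{serre}, no positive power of this functor fixes $\calb$. So
$\omega_Y$ is not torsion. As $b_1(Y)=0$ and $b_2(Y)=1$, either $\omega_Y$ or $\omega_Y^{-1}$ is
ample.

Let $F_1,\ldots,F_r$ be the simple $\calb$-modules supported at $[Q]$, and let $E_1,\ldots,E_r$ be
the corresponding objects of $D^b(Y,\alpha)$. Lemma~\ref{serre} gives
$E_i\otimes\omega_Y\cong E_i$. Let $G$ be a non-zero $\alpha$-twisted vector bundle. The cohomology
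sheaves of $E_i\otimes G^\vee$ then have constant Hilbert polynomial, so $E_i$ has finite support.
Moreover, $\End(E_i)=\bbC$ and $\Ext^{<0}(E_i,E_i)=0$. An object with these properties is a shifted
skyscraper sheaf \cite[Lemma 4.5]{Huy}. The twist plays no role here, since $\alpha$ is trivial on
the completed local rings of $Y$. We can thus write
$$
E_i\cong\calo_{y_i}[s_i].
$$
The points $y_i$ are distinct, because different $F_i$ are not shifts of each other.

Passing to extension closures, we obtain an equivalence between the abelian category of coherent
$\calb$-modules supported at $[Q]$ and that of modules of finite length over
$\prod_i\calo_{Y,y_i}$. Let $A=\Cl_0(Q)$, and let $\Pi_i$ be the projective cover of $F_i$ as an
$A$-module. It has a unique maximal submodule, with quotient $F_i$. So it corresponds to a cyclic
module $\calo_{Y,y_i}/I_i$. Consequently $\End_A(\Pi_i)$ is commutative, and
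$\Hom_A(\Pi_i,\Pi_j)=0$ for $i\ne j$. Since $A$ is a direct sum of copies of the $\Pi_i$, the algebra
$A\cong\End_A(A)$ has the stated form.
\qed

\begin{lemma}
\label{corank}
Let $Q\ne0$ be a quadratic form of corank at least two. Then $\Cl_0(Q)$ is not a product of matrix
algebras over commutative algebras.
\end{lemma}

\proof
Write $\bbC^N=T\oplus K$, where $K$ is the kernel of $Q$. Then $\Cl(Q)$ is the super tensor product
of $\Cl(T)$ and $\wedge^*K$. Grade $A=\Cl_0(Q)$ by the degree in $K$. The algebra $A_0=\Cl_0(T)$ is
semisimple, so the radical of $A$ is $A_{\ge1}$. Since $T\ne0$, we have
$A_1=\Cl_1(T)\otimes K\ne0$.

In a product of matrix algebras over commutative algebras, the radical is generated by central
elements. The centre of $A$ is graded, so it suffices to show that $A_1$ contains no non-zero
central element. Let $c=\sum_ia_ie_i$ be central, where the $e_i$ form a basis of $K$ and
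$a_i\in\Cl_1(T)$. For $u\in T$ and any $j$,
$$
0=(ue_j)\,c-c\,(ue_j)=\sum_{i\ne j}(ua_i+a_iu)\,e_ie_j .
$$
As $\dim K\ge2$, it follows that $ua_i+a_iu=0$ for all $i$ and all $u\in T$. Under the standard
identification $\Cl(T)\cong\wedge^*T$, the supercommutator with $u$ is contraction with the linear
form dual to $u$. Since $Q$ is non-degenerate on $T$, each $a_i$ is annihilated by all
contractions, and is therefore a scalar. Being odd, it is zero.
\qed

\section{Applications}
\label{applications}

\subsection{Proof of Theorem \ref{main}}\

Let $\calr_X\cong D^b(Y,\alpha)$, and suppose that $m=\dim Y\ge3$. By
Proposition~\ref{reduction}, $X$ is an intersection of $k\ge4$ quadrics with $N$ even, and
Proposition~\ref{matrix} applies through (\ref{clifford}). The quadrics of corank at least two form
a closed subvariety of codimension three in the projective space of all quadrics. This subvariety
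meets $P\cong\bbP^{k-1}$. At a point of the intersection, Proposition~\ref{matrix} contradicts
Lemma~\ref{corank}. Hence $m\le2$.

We now use (\ref{dimY}). If $d=2$, then $k=m+1\le3$. If $d\ge3$, then $N>kd$ gives
$m>k(d-1)-1$. Together with $m\le2$, this leaves only $k=1$ and $d=3$. In that case $m=N/3$ is an
integer greater than $1$, so $N=6$ and $X$ is a cubic fourfold.
\qed

\subsection{Cyclic covers}\

Theorem~\ref{inequality} is not limited to complete intersections in projective space. Let
$X\to\bbP^n$ be a cyclic cover of degree $r\ge2$, branched along a smooth hypersurface of degree
$d=re$. Then $X$ is a hypersurface of degree $d$ in $\bbP(1^{n+1},e)$. Assume that
$\iota=n+1+e-d>0$, and define $\calr_X$ by (\ref{residual}). The case $e=1$ is contained in
Theorem~\ref{main}.

\begin{corollary}
If $e\ge2$, then $\calr_X$ is not geometric.
\end{corollary}

\proof
By \cite{K19}, the category $\calr_X$ is fractional Calabi--Yau of dimension
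$$
m=n-\frac{2\iota}d=d-e-1+\iota\Bigl(1-\frac2d\Bigr).
$$
If $\calr_X\cong D^b(Y,\alpha)$, then $m=\dim Y$. The variety $X$ satisfies (\ref{cross}), and
$h^{p,p}(X)=1$ for $0\le p\le n$ with $2p\neq n$. The space $H^{n-q,q}_\prim(X)$ is the part of
degree $qd-\iota$ of the weighted Jacobian ring, and forms of degree $d$ act through their
Kodaira--Spencer classes \cite{Ste,Tu}. For the weights $(1^{n+1},e)$, every monomial of degree at
least $d$ has a factor of degree exactly $d$. So the proof of Lemma~\ref{tvalue} applies, and
$t(\calr_X)=n+1-\iota$ whenever $m\geq2$. This is less than $m+1$, because $d\geq4$.
Theorem~\ref{inequality} therefore gives $m\le2$.

On the other hand, $m>d-e-1\ge1$. So $m=2$, which forces $d=4$, $e=2$ and $\iota=2$. Thus $X$ is a
quartic double solid, and $\sfH^1(\calr_X)=H^{1,2}(X)\neq0$. But Proposition~\ref{hodgeY} gives
$\sfH^1(Y)=0$ for a surface $Y$.
\qed

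\subsection{Some examples}\

The following complete intersections all satisfy the necessary condition of \cite{KP}.
$$
\begin{array}{|c|c|c|c|c|c|}
\hline
\text{type} & \text{ambient space} & n & \iota & m & t(\calr_X)\\
\hline
(3) & \bbP^{8} & 7 & 6 & 3 & 2\\
(3) & \bbP^{11} & 10 & 9 & 4 & 2\\
(4) & \bbP^{7} & 6 & 4 & 4 & 3\\
(3,3) & \bbP^{8} & 6 & 3 & 4 & 4\\
(2,2,2,2) & \bbP^{9} & 5 & 2 & 3 & 4\\
\hline
\end{array}
$$
In the first line, $t(\calr_X)=\dim\HH_0(\calr_X)$, and Theorem~\ref{inequality} reduces to the
familiar dimension count.

The second and third lines are Calabi--Yau categories of dimension four. Here $\HH_0(\calr_X)$ has
dimension $926$ and $1110$, respectively, so that count gives no information. Nevertheless
$t(\calr_X)<m+1$. No member of these families is geometric, not even the Fermat hypersurface. The
fourth line is excluded by the same inequality.

In the last line $t(\calr_X)=m+1$, and section~\ref{quadrics} is needed. This example also shows
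that the projectivity of $Y$ cannot be dropped from Theorem~\ref{main}. For a general such $X$,
Addington \cite{Add} has identified $\calr_X$ with the derived category of twisted sheaves on a
non-K\"ahler small resolution of a nodal double solid.

\end{document}
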